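\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cond}[pro]{Condition}
\newtheorem{nota}[pro]{Notation}

\def\G{{\Gamma}}
\def\p{{\partial}}
\def\z{{\mathbb Z}}
\def\HH{{\mathbb H^3}}
\def\qed{{\hspace{2mm}{\small $\diamondsuit$}}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}

\begin{document}

\begin{center}
{\bf A Short Construction Of Closed Quasi-Fuchsian Surfaces\\ In Hyperbolic Link Complements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short proof of the theorem of Masters and Zhang that
each hyperbolic link complement admits a closed immersed quasi-Fuchsian surface.
The proof needs neither a convex combination theorem nor conservative subgroup
separability. The surface is found as a homologically non-trivial surface of
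least genus in a cover without parabolics.

\vspace{10mm}
\section{Introduction}

A {\it hyperbolic link complement} is here a complete finite volume hyperbolic
$3$-manifold $M$ obtained by deleting a non-empty link from a closed connected
orientable $3$-manifold. Surfaces are orientable and may be disconnected. A
connected $\pi_1$-injective surface in $M$ is {\it quasi-Fuchsian} if its group
is geometrically finite, has a Jordan curve as its limit set, and has the
non-trivial peripheral elements as its only parabolics. A parabolic which is not
peripheral in the surface is called {\it accidental}.

A closed surface cannot be a virtual fiber of $M$. So by work of Thurston and
Bonahon, a closed $\pi_1$-injective surface of genus at least two is
quasi-Fuchsian unless it has accidental parabolics. Cooper, Long and Reid
\cite{CLR} constructed closed $\pi_1$-injective surfaces, but these may have
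such parabolics. Masters and Zhang showed that they can be avoided, for knots in
\cite{MZ1} and for links in \cite{MZ2}.

\begin{thm}\label{main}
If $M$ is a hyperbolic link complement, then some closed surface of genus at
least two has a quasi-Fuchsian immersion into $M$.
\end{thm}

Baker and Cooper \cite{BC3} gave a second proof, the simplest known to us. It
builds on their convex combination theorem \cite{BC1} and their conservative
separability theorem \cite{BC2}. Stronger theorems were proved by Cooper and
Futer \cite{CF}, using the theorem of Kahn and Markovic \cite{KM} together with
\cite{BC3}, and by Kahn and Wright \cite{KW}, using dynamics. None of these
results is used below.

To explain what is simplified, we recall the plan of \cite{MZ1,MZ2,BC3}. One
starts from two cusped quasi-Fuchsian surfaces whose slopes differ on every cusp.
Their convex $I$-bundles meet in convex pieces, called spiders in \cite{BC3}. One
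finds finite covers in which the pieces embed, with close control of the boundary
circles. The covers are glued to each other and to rank two cusps. Finally the
result is thickened to a convex manifold, and its boundary is shown to be
incompressible.

We keep the starting point and change the rest in three ways.

\noindent (1) The covers come from one cut-and-paste argument, Theorem
\ref{cover}. It rewires all the boundary circles at once, using the fact that an
even permutation is a commutator. This replaces the folded graph arguments of
\cite{MZ1,MZ2}, and both conservative separability and the spider theorem in
\cite{BC3}.

\noindent (2) The covers are glued only inside the cusps, and the intersection
pieces are never constructed. The resulting space is not a manifold and need not
be $\pi_1$-injective. We only need the index and the parabolics of the subgroup
it carries, and the local-to-global property of quasi-geodesics gives both.

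\noindent (3) No particular surface has to be proved incompressible. We pass to a
$\z^2$-cover with no parabolics and with $H_2\ne0$, and apply the loop theorem.

Several ideas are borrowed. The general plan is that of Masters and Zhang, and
Section \ref{bs} reproves a form of their starting lemma, which rests on
\cite{CS2} and \cite{CL}. From \cite{BC3} we take the aim of having exactly one
crossing on each boundary circle, and the use of intersection numbers to exclude
parabolics. Cross-joins of covers are used in \cite{BC2}. Prescribing the boundary
of a cover by a commutator is a familiar device; see \cite{Ne}. So is proving
combination theorems by means of local quasi-geodesics; see \cite{Gi}. We do not
recover the description of a convex core given in \cite{BC3}.

Besides standard facts on hyperbolic geometry and $3$-manifolds, we quote only
Theorems \ref{TB}, \ref{CS} and \ref{ltg} and the fact about permutations
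mentioned above.

\section{Two cusped surfaces with different slopes}\label{bs}

Write $M=\HH/\G$. Choose disjoint embedded horoball cusps $C_1,\dots,C_m$, one for
each end of $M$. Let $T_k=\p C_k$, and let $M^-$ be the compact manifold that they
cut off. The {\it depth} of a point of $M$ is its distance from $M^-$. In any space
mapped to $M$, a point has the depth of its image. A {\it horoball} will mean a
component of the preimage of some $C_k$ in $\HH$. The word {\it vertical} refers to
the upper half space model in which that horoball is centered at $\infty$.

\begin{thm}\label{TB}{\rm (Thurston, Bonahon \cite{Th,Bo}; see also \cite{Ca})}
Let $S$ be a compact connected surface with $\chi(S)<0$. Let $G$ be the image of
an injective homomorphism $\pi_1(S)\to\G$ under which the boundary curves, if
any, are parabolic.
\newline (1) If there is an accidental parabolic, then there is one represented
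by a simple closed curve.
\newline (2) If there is none, then either $G$ is quasi-Fuchsian, or a finite
index subgroup of $G$ is the fiber group of a finite cover of $M$ which fibers
over the circle.
\end{thm}

\begin{thm}\label{CS}{\rm (Thurston, Culler--Shalen \cite{CS1,CS2}; see \cite{Sh},
in particular Theorem 4.5.1)} Let $\chi_0$ be the character of a lift of $\G$ to
$SL_2(\mathbb C)$.
\newline (1) $\chi_0$ lies on an $m$-dimensional irreducible component $\cal V$ of
the character variety. For any non-trivial $\gamma_k\in\pi_1(T_k)$, it is an
isolated point of $\{\chi\in{\cal V}:\chi(\gamma_k)^2=4 \mbox{ for all }k\}$.
\newline (2) An ideal point of an irreducible curve in $\cal V$ gives a discretely
valued field $\mathbb F$ and a representation $\G\to SL_2(\mathbb F)$, in which
the trace of $g$ is the function $\chi\mapsto\chi(g)$ on the curve. In the
resulting action on the tree of $SL_2(\mathbb F)$, the element $g$ fixes a vertex
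exactly when this function has no pole at the ideal point.
\newline (3) If $\G$ fixes no vertex of this tree, then $M^-$ contains a properly
embedded essential surface such that the group of each of its components, and of
each complementary component, fixes a vertex.
\end{thm}

\begin{lem}\label{slopes}
There are slopes $\lambda_{1,k}\ne\lambda_{2,k}$ on each $T_k$, compact surfaces
$S_1^-,S_2^-$, and maps $(S_i^-,\p S_i^-)\to(M^-,\p M^-)$ with the following
properties.
\newline (1) Each component of $S_i^-$ is quasi-Fuchsian, has positive genus, and
has at least two boundary circles.
\newline (2) Each $T_k$ receives at least one boundary circle of $S_i^-$, and every
such circle is a non-zero multiple of $\lambda_{i,k}$.
\end{lem}

\pf Choose any slopes $\gamma_k$ on the $T_k$. We construct one surface whose
slopes $\lambda_k$ differ from the $\gamma_k$. Repeating the construction with
$\gamma_k=\lambda_k$ then gives the other.

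The $m-1$ equations $\chi(\gamma_1)^2=\dots=\chi(\gamma_m)^2$ hold on some
irreducible curve in $\cal V$ through $\chi_0$. By Theorem \ref{CS}(1) their common
value is not constant, so it has a pole at some ideal point. In the corresponding
tree each $\gamma_k$ translates along an axis, and the abelian group $\pi_1(T_k)$
acts on this axis by translations. So the elements of $\pi_1(T_k)$ which fix a
vertex are the multiples of one slope $\lambda_k\ne\gamma_k$.

Take the surface of Theorem \ref{CS}(3). It meets every $T_k$, because
$\pi_1(T_k)$ fixes no vertex. Discard its closed components. The others have
negative Euler characteristic, since $M$ is hyperbolic. As long as some component
has an accidental parabolic, cut it along a simple one, using Theorem \ref{TB}(1),
and homotope the new boundary circles into $\p M^-$. This process stops. The group
of each piece still fixes a vertex, so its boundary circles are multiples of the
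$\lambda_k$. Thus (2) holds.

Suppose that the group of a piece contains a fiber group $G_0$ of a finite cover
of $M$. Some non-trivial power of $\gamma_1$ normalizes $G_0$. So the fixed subtree
of $G_0$ is invariant under that power, and contains the axis of $\gamma_1$. Since
it fixes an end of the tree, $G_0$ is triangular over the completion of
$\mathbb F$ \cite[II.1.3]{Se}. Hence its commutators have trace $2$ on the whole
curve. This is false at $\chi_0$, because $G_0$ is non-elementary. By Theorem
\ref{TB}(2), every piece is quasi-Fuchsian.

Finally replace the pieces by finite covers. A double cover, if needed, gives at
least two boundary circles. A cyclic cover of large prime degree which is
non-trivial on each boundary circle then has positive genus. \qed

\medskip
Homotope the boundary circles to closed Euclidean geodesics in the $T_k$, and
extend each one vertically into its cusp. This gives proper maps $S_i\to M$ of
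surfaces whose ends are totally geodesic annuli. We choose complete Riemannian
metrics on the $S_i$ so that the following holds.

\begin{cond}\label{metric}{\rm The maps $S_i\to M$ do not increase lengths, and they
preserve lengths on the ends. Every point of positive depth lies in an end.}
\end{cond}

Let $\theta\in(0,\pi/2]$ be the least of the angles between $\lambda_{1,k}$ and
$\lambda_{2,k}$.

\section{Construction of the local models}\label{models}

Pull back the covering $\HH\to M$ to $S_i$, and call the components of the
pullback the {\it sheets} of $S_i$. A sheet $D$ is the universal cover of a
component of $S_i$, and its stabilizer $G_D\subset\G$ is quasi-Fuchsian. We write
$x\mapsto\bar x$ for its map to $\HH$. The ends of $S_i$ lift to {\it walls} of
$D$, each mapped isometrically onto a vertical half plane in a horoball. Different
walls of $D$ lie in different horoballs, since their stabilizers in the free group
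$G_D$ do not commute.

Suppose that a sheet $D_1$ of $S_1$ and a sheet $D_2$ of $S_2$ have walls in the
same horoball. These walls cross along a vertical ray, which we call a {\it seam}.
The {\it crossed pair} $U=D_1\cup D_2$ is obtained from $D_1\sqcup D_2$ by
identifying the two copies of each of their seams, and nothing else. It has a path
metric $d_U$, and its stabilizer is $G_U=G_{D_1}\cap G_{D_2}$. We record two facts.

\noindent (a) The $\G$-orbits of seams correspond to the crossings of $\p S_1^-$
with $\p S_2^-$. So there are finitely many orbits of seams, and of crossed pairs.

\noindent (b) $G_U$ has no parabolics, since a parabolic cannot be a multiple of
both $\lambda_{1,k}$ and $\lambda_{2,k}$.

Let $d$ be the metric of $\HH$. Suppose that $x$ and $y$ lie in vertical planes $V$
and $V'$ which cross along a line $\ell$ at an angle at least $\theta$. Then
$\sinh d(x,\ell)\le\sinh d(x,V')/\sin\theta$, so $d(x,\ell)\le d(x,y)/\sin\theta$.
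Passing through the point of $\ell$ nearest to $x$, we get a path from $x$ to $y$
in $V\cup V'$ of length at most
\begin{equation}\label{cross}
(1+2/\sin\theta)\,d(x,y).
\end{equation}
This path stays in any horoball centered at $\infty$ which contains $x$ and $y$.

\begin{lem}\label{pair}
There is a constant $K$ such that $d_U(x,y)\le Kd(\bar x,\bar y)+K$ whenever $U$ is
a sheet or a crossed pair and $x,y\in U$.
\end{lem}

\pf By (a) we may fix $U$. The convex core of a quasi-Fuchsian group is the union
of a compact set and one rank one cusp for each end of the surface. Hence the
image of a sheet $D$ is at finite Hausdorff distance from the convex hull of the
limit set of $G_D$, and is quasiconvex. A union of two quasiconvex sets which meet
is quasiconvex, so the image of $U$ is quasiconvex. By subdividing the geodesic
from $\bar x$ to $\bar y$, we see that it is enough to bound $d_U(x,y)$ on the
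pairs with $d(\bar x,\bar y)\le r$, for each fixed $r$.

If $x$ has depth greater than $r$, then $x$ and $y$ lie in one wall or in two
crossing walls, and (\ref{cross}) gives a bound. Now consider all pairs $(x,y)$ of
points of sheets such that $d(\bar x,\bar y)\le r$ and $x$ has depth at most $r$.
They form a set which is compact modulo $\G$, because the maps $S_i\to M$ are
proper. For given sheets $D$ and $D'$, the product $D\times D'$ is a component of
the space of all pairs. So the pairs in question which lie in $D\times D'$ are
compact modulo $G_D\cap G_{D'}$. On them the continuous invariant function $d_D$
(if $D=D'$) or $d_U$ (if $U=D\cup D'$) is bounded. \qed

\medskip
Increase $K$ so that $K\ge\max\{5,\,1+2/\sin\theta\}$. Let $B$ be the set of points
of height at least $1$ in the upper half space. A {\it grid} is the union of $B$
with two families of parallel vertical planes, such that the families cross at an
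angle at least $\theta$ and the planes in each family are at Euclidean distance at
least $1$ from one another.

\begin{lem}\label{grid}
Any two points $x,y$ of a grid are joined in it by a path of length at most
$Kd(x,y)$.
\end{lem}

\pf This is clear if the points lie in one plane, and it is (\ref{cross}) if they
lie in crossing planes. Otherwise one of them lies in $B$, or they lie in
different parallel planes. In either case both are within $d(x,y)$ of $B$. Indeed
a point of a plane at height $h<1$ is at distance $\log(1/h)$ from $B$, and at
distance at least $\sinh^{-1}(1/h)>\log(1/h)$ from the other planes of its family.
Going vertically up to $B$, across $B$, and vertically down takes length at most
$5d(x,y)$. \qed

\medskip
These estimates will be combined by the local-to-global property and the stability
of quasi-geodesics.

\begin{thm}\label{ltg}{\rm (\cite[Chapter 3]{CDP})}
Given $K$, there are $R,L,c>0$ with the following property. Let
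$\gamma:[a,b]\to\HH$ be $1$-Lipschitz, and suppose that
$|s-s'|\le Kd(\gamma(s),\gamma(s'))+K$ whenever $|s-s'|\le R$. Then
$b-a\le Ld(\gamma(a),\gamma(b))+L$, and the geodesic from $\gamma(a)$ to
$\gamma(b)$ lies within distance $c$ of $\gamma$.
\end{thm}

\section{Finding covers with one mark on each boundary circle}\label{lifting}

This section concerns surfaces only. Covering spaces may be disconnected.

\begin{thm}\label{cover}
Let $S$ be a compact connected surface of positive genus with boundary circles
$\beta_1,\dots,\beta_n$, where $n\ge2$. Let $W\to S$ be a covering such that every
component of $\p W$ is a line. Suppose that a finite, even number of points of
$\p W$ are marked, with at most one mark on each line and at least one over each
$\beta_j$. Then any compact set $X\subset W$ containing the marks embeds, over $S$,
in a finite cover $\breve S$ of $S$ which has exactly one mark on each boundary
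circle.
\end{thm}

\pf Take a one-holed torus in the interior of $S$ and push out one finger from it
to each $\beta_j$. This gives a one-holed torus $N\subset S$ whose boundary consists
of consecutive arcs $e_1,\alpha_1,\dots,e_n,\alpha_n$. Here $e_j=N\cap\beta_j$, and
$\alpha_j$ is a properly embedded arc from $\beta_j$ to $\beta_{j+1}$, with indices
mod $n$. Enlarge $X$ so that it contains every lift of an $\alpha_j$ which it meets.

\medskip\noindent{\bf Step 1. Embedding $X$.}
On each of the finitely many lines of $\p W$ which meet $X$, choose a compact
interval which contains all the points of $X$ on that line, and whose two ends are
endpoints, outside $X$, of lifts of the $\alpha_j$. Let $X'$ be the union of $X$ and
these intervals.

We embed $X'$ in a finite cover $S'$ of $S$ by the argument of M.~Hall \cite{Ha}.
Cut $S$ along disjoint arcs into a polygon, so that $W$ is tiled by copies of the
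polygon. Keep the finitely many tiles which meet $X'$, and the gluings between
them. For each cutting arc these gluings are a partial bijection of the set of
tiles. Extend it to a bijection in any way.

Call a lift of an $\alpha_j$ to $S'$ {\it free} if it misses $X$. Any other lift is
contained in $X$. A circle of $\p S'$ either misses $X$ or contains one of the
chosen intervals. So the endpoints of the free lifts cut all of $\p S'$ into arcs,
each with at most one mark.

\medskip\noindent{\bf Step 2. Inserting copies of $N$.}
For each free lift of each $\alpha_j$, take a new copy of $S$. Cut $S'$ along the
lift, cut the new copy along $\alpha_j$, and reglue crosswise. The ends of
$\alpha_j$ lie on different circles of $\p S$. So the effect on the boundary is to
insert a full turn of $\beta_j$ at one end of the lift, and a full turn of
$\beta_{j+1}$ at the other. The remaining circles of the new copy are unchanged. If
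the degree is now odd, add one more new copy of $S$ as a separate component.

We obtain a cover $S''$ of even degree which still contains $X$. The new copies of
$S$ contain lifts $N_1,\dots,N_q$ of $N$, disjoint from $X$. Every circle of $\p S''$
meets one of them. Deleting the $N_a$ leaves $q$ boundary arcs over each $\beta_j$,
and each of these arcs has at most one mark.

\medskip\noindent{\bf Step 3. Rewiring the boundary.}
Delete $N_1,\dots,N_q$, keeping their sides over the $\alpha_j$. Join up the $q$
arcs over $\beta_j$ with $q$ new copies of $e_j$, as follows. Put all the unmarked
arcs into one circle together with one marked arc, and close up each remaining
marked arc by itself. Each resulting circle has exactly one mark.

The new copies of $e_j$ run from the side $\alpha_{j-1}$ of $N_a$ to the side
$\alpha_j$ of $N_{\pi_j(a)}$, for some permutation $\pi_j$ of $\{1,\dots,q\}$.
Together with these sides they form a $q$-fold cover of $\p N$, with monodromy
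$\pi=\pi_1\cdots\pi_n$.

We claim that $\pi$ is even. If all the $\pi_j$ were trivial we would recover
$\p S''$. The number of circles in $\p S''$ has the parity of $\chi(S'')$, so it is
even. With our choice of the $\pi_j$ the number of circles is the number of marks,
which is also even. Multiplying one $\pi_j$ by a transposition changes the number
of circles by one. This proves the claim.

Every even permutation is a commutator in the symmetric group \cite[Theorem 1]{Or}.
The group $\pi_1(N)$ is free on two generators whose commutator is $\p N$. So our
cover of $\p N$ extends to a $q$-fold cover of $N$. Gluing this in place of
$N_1,\dots,N_q$ gives $\breve S$. \qed

\section{Assembling the pieces}\label{assembly}

\begin{nota}\label{constants}{\rm
Let $K$ be as in Section \ref{models}, and take $R,L,c$ from Theorem \ref{ltg}. Fix
a crossed pair $U_0$, and let $o$ be the initial point of one of its seams. The
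image of $U_0$ accumulates only on two Jordan curves, so some point $x_0\in\HH$ is
at distance more than $c+1$ from it. Put
$$\rho=\max\{R+KR+K,\;L(d(\bar o,x_0)+c+1)+L\},\qquad t=2\rho+1.$$}
\end{nota}

Choose one crossed pair $U$ from each $\G$-orbit, including $U_0$. Let $W$ be the
disjoint union of two copies of each quotient $U/G_U$. Then $W=W_1\cup W_2$, where
$W_i$ is a covering space of $S_i$. By (a), $W_1$ and $W_2$ meet in finitely many
seams. By (b), the walls embed in $W_i$. Each wall contains at most one seam.

Truncate $S_i$ and $W_i$ at depth $t$, and mark the points where the seams meet the
boundary. By Lemma \ref{slopes}(2) there is a mark over each boundary circle. There
is an even number of marks over each component of $S_i$, because we took two copies
of everything. Let $X_i$ be the compact set of points of $W_i$ which have depth at
most $t$ and are within distance $\rho$ of a seam. Apply Theorem \ref{cover} to each
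component of the truncated $S_i$. We get a finite cover $\breve S_i\supset X_i$ in
which each boundary circle meets exactly one seam.

Glue $\breve S_1$ to $\breve S_2$ along the truncated seams. Each seam ends on a
circle $b_1\subset\p\breve S_1$ and a circle $b_2\subset\p\breve S_2$. These map to
closed geodesics of different slopes in the torus at depth $t$ in some $C_k$, and
they generate a finite index subgroup of its fundamental group. Take the
corresponding cover of the part of $C_k$ of depth at least $t$, and call it a
{\it solid cusp}. The circles $b_1$ and $b_2$ embed in its boundary and cross there
exactly once. Attach it along $b_1\cup b_2$, and do this for every seam.

Let $Z$ be the component of the resulting space which contains the image of $o$,
with its path metric. From now on we ignore the other components. There is a
natural map $Z\to M$, which does not increase lengths. Let $H\subset\G$ be the image
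of $\pi_1(Z,o)$, and let $\tilde Z$ be the cover of $Z$ corresponding to the kernel
of $\pi_1(Z,o)\to\G$. We get an $H$-equivariant map $\tilde Z\to\HH$, written
$x\mapsto\bar x$, which sends a lift $\tilde o$ of $o$ to $\bar o$. The construction
has two properties.

\medskip\noindent (A) {\it Paths which start on a seam of $Z$, have length at most
$\rho$, and stay at depth less than $t$, are the same in $Z$ as in $W$.}

Such a path in $W$ lies in $X_1\cup X_2$, which is embedded in both spaces. On such
a path in $Z$, each point is reached from the last seam visited by a path in one
$\breve S_i$ of length at most $\rho$. By uniqueness of path lifting over $S_i$, the
point lies in $X_i$.

\medskip\noindent (B) {\it Each component of the positive depth part of $\tilde Z$
is mapped homeomorphically, preserving lengths, onto the positive depth part of a
grid.}

Such a component is the universal cover of a solid cusp together with the collars
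of its circles $b_1$ and $b_2$. We normalize the horosphere at depth $t$ to have
height $1$. Each $b_i$ contains an arc of $X_i$ of length $2\rho$. So parallel planes
are at Euclidean distance at least $2\rho\sin\theta\ge1$.

\begin{lem}\label{local}
If $x,y\in\tilde Z$ and $d_{\tilde Z}(x,y)\le R$, then
$d_{\tilde Z}(x,y)\le Kd(\bar x,\bar y)+K$.
\end{lem}

\pf Put $\delta=Kd(\bar x,\bar y)+K$, so that $R+\delta\le\rho$. If $x$ has depth
greater than $\rho$, then paths of length at most $\rho$ from $x$ or $\bar x$ stay at
positive depth. So the assertion follows from (B) and Lemma \ref{grid}.

Suppose that $x$ has depth at most $\rho$. Then paths of length at most $\rho$ from
$x$ or $\bar x$ stay at depth less than $t$. Let $\gamma$ be the projection to $Z$ of
a shortest path from $x$ to $y$.

If $\gamma$ misses the seams, it lies in one $\breve S_i$ and lifts to a sheet. Lemma
\ref{pair} gives a path in that sheet with the same endpoints and length at most
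$\delta$. This projects to a path $\gamma'$ in $\breve S_i$.

If $\gamma$ meets a seam, then by (A) it comes from $W$, so it lifts to a crossed
pair. Lemma \ref{pair} gives a path in that pair with the same endpoints and length
at most $\delta$. Preceded by the part of $\gamma$ which runs from the seam back to
the starting point, it has length at most $R+\delta\le\rho$. So by (A) it projects
to a path $\gamma'$ in $Z$.

In both cases $\gamma$ and $\gamma'$ have the same endpoints in $Z$, and their images
in $M$ are homotopic relative to the endpoints. Hence $\gamma'$ lifts to a path from
$x$ to $y$ in $\tilde Z$. \qed

\begin{pro}\label{group}
The manifold $Y=\HH/H$ has infinite volume. The solid cusps of $Z$ embed disjointly
in $Y$, and every parabolic of $H$ is conjugate in $H$ into the group of one of them.
\end{pro}

\pf By Lemma \ref{local}, Theorem \ref{ltg} applies to the image of any shortest path
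in $\tilde Z$. So
\begin{equation}\label{qi}
d_{\tilde Z}(x,y)\le Ld(\bar x,\bar y)+L\qquad\mbox{for all }x,y\in\tilde Z,
\end{equation}
and the image $A$ of $\tilde Z$ in $\HH$ is $c$-quasiconvex. Since $A$ is
$H$-invariant, it accumulates at every limit point of $H$. Hence a geodesic between
two limit points, or from a point of $A$ to a limit point, stays within $c$ of $A$.

If $Y$ had finite volume, the limit set of $H$ would be the whole sphere. Then some
$y\in\tilde Z$ would satisfy $d(\bar y,x_0)\le c+1$. By (\ref{qi}) we would have
$d_{\tilde Z}(\tilde o,y)\le\rho$, so by (A) the point $\bar y$ would lie in the image
of $U_0$. This contradicts the choice of $x_0$.

Each lift of a solid cusp to $\tilde Z$ maps homeomorphically onto the part of a
horoball of depth at least $t$. Two different lifts cannot map into the same
horoball. Otherwise a point of depth $t+s$ would have two preimages at distance at
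least $2s$, contradicting (\ref{qi}) for large $s$. So an element of $H$ which
preserves such a horoball preserves the lift, and the solid cusps embed disjointly
in $Y$.

Finally, the fixed point of a parabolic $h\in H$ is a limit point of $H$ and the
center of a horoball. A ray from $A$ to this point stays within $c$ of $A$, so $A$
has points of depth greater than $t$ in that horoball. Thus a lift of a solid cusp
maps into the horoball, and $h$ preserves that lift. \qed

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
The map $Z\to M$ lifts to $Y$. Orient the part of $\breve S_i$ lying in $Z$, and
extend it vertically through the solid cusps. This gives a proper map to $Y$ of an
oriented surface $\Sigma_i$ without boundary. Algebraic intersection number with
$\Sigma_1$ and $\Sigma_2$ defines a homomorphism
$$\phi=(\phi_1,\phi_2):H\to\z^2.$$
In the interior of a solid cusp, $\Sigma_i$ is just the vertical annulus over $b_i$.
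So $\phi(b_1)=(0,\pm1)$ and $\phi(b_2)=(\pm1,0)$, and $\phi$ is injective on the group
of each solid cusp. By Proposition \ref{group}, $\ker\phi$ has no parabolics. Let
$Y'=\HH/\ker\phi$.

We claim that $Y'$ contains a closed embedded surface which is non-zero in
$H_2(Y')$. Let $Y^-$ be $Y$ with the interiors of the solid cusps removed. It is not
compact, since $Y$ has infinite volume. Choose a compact connected submanifold
$P\subset Y^-$ which is a neighborhood of $\p Y^-$ and of the images of $\breve S_1$
and $\breve S_2$. Some component $E$ of $Y^-\setminus P$ is unbounded. Let $F$ be a
component of the frontier of $E$; it is a closed orientable surface. There is a
proper line in $Y$ which comes in from a solid cusp, passes through $P$, crosses $F$
once, and goes to infinity in $E$. So $[F]\ne0$ in $H_2(Y)$. Since $F$ misses
$\Sigma_1$ and $\Sigma_2$, the homomorphism $\phi$ vanishes on $\pi_1(F)$. Hence $F$
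lifts to $Y'$, and this proves the claim.

Among the closed connected orientable embedded surfaces in $Y'$ which are non-zero
in $H_2(Y')$, let $F'$ have least genus. It is not a sphere, because $Y'$ is
aspherical. It is $\pi_1$-injective by the loop theorem, because a compression would
give one or two surfaces of smaller genus whose classes add up to $[F']$. Its group
has no parabolics, so $F'$ is not a torus. The fibers of a finite cover of $M$ are
not compact and have free fundamental group, so $F'$ is not a virtual fiber. By
Theorem \ref{TB}(2), the immersion $F'\to Y'\to M$ is quasi-Fuchsian. \qed

\end{document}
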